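# Identification of Multi-Attribute Hedonic Models with an Unknown Taste Distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study hedonic models in which a product has several attributes and consumers have an unobserved taste for each. Data from a single market generically identify both utility and the joint distribution of tastes, up to location and one scale factor. Earlier nonparametric results for a single market need either a scalar attribute or a known taste distribution. One continuous consumer characteristic, varying over an arbitrarily short interval, suffices for any number of attributes. We assume that tastes are independent of this characteristic, that utility is a finite sum of products of unknown functions, and that the attributes do not split into unrelated groups. No exclusion restrictions are needed.

## 1 Introduction

Hedonic models have been the standard tool for valuing the attributes of houses, jobs and differentiated products since Rosen (1974). Whether one market reveals preferences has been debated since Brown and Rosen (1982). For a scalar attribute, Ekeland, Heckman and Nesheim (2004) show that an additive model identifies both marginal utility and the distribution of unobserved tastes, up to location and scale. Heckman, Matzkin and Nesheim (2010) treat nonadditive scalar models.

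Products rarely have only one attribute, and there the theory is incomplete. The leading result, due to Chernozhukov, Galichon, Henry and Pass (2021), identifies utility when the joint distribution of tastes is *known*. The analyst must therefore specify in advance how tastes for, say, floor space and school quality are distributed and how they covary. To our knowledge, it has remained open whether a single market identifies utility and this distribution together.

This paper shows that it generically does (Theorem 1). The class of utilities we allow contains the multi-attribute version of the additive model. It also allows any finite number of unknown interactions between consumer characteristics and attributes, and it allows income effects. The analyst needs only one continuous consumer characteristic. Genericity is required of the true taste density alone, and competing models are not required to be generic. We show by example that some exceptional densities must be excluded. We also give explicit conditions that replace genericity in two subclasses (Propositions 2 and 3).

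The argument has two ingredients. The first recovers how an individual's choice responds to her characteristics. With one attribute, this response can be read from conditional quantiles. With several, consumers can trade places without changing any observed distribution. We show that such a reshuffling forces the derivatives of the taste density to solve more equations than there are unknowns.

The second ingredient turns individual responses into preferences, and it comes from Allen and Rehbeck (2020). By the envelope theorem demand is a gradient, so its Jacobian is symmetric. When an observed derivative is a symmetric matrix times an unknown multiplier, comparing it with its transpose yields equations for the multiplier. In their paper the multipliers are moments of random slopes, each good has its own regressors, and the distribution of additive tastes is left unidentified. Here the multiplier is a full matrix that describes a relabeling of tastes, and symmetry forces it to be a constant scalar. Symmetry is vacuous with one attribute, and our theorem is in fact false in that case.

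Our first step is related to work on simultaneous equations. Benkard and Berry (2006) point out the reshuffling problem. Matzkin (2008) characterizes observational equivalence through derivatives of the log density, and our equation (4) is a version of her condition. Berry and Haile (2018) identify residual index models using one instrument per equation. Kono (2025) uses the continuity equation to construct observationally equivalent demand systems. Our dimension count is a multijet transversality argument (Golubitsky and Guillemin, 1973), and Sontag (2002) uses a related count for parametric identification. Other approaches to multi-attribute hedonic models use parametric utility (Bajari and Benkard, 2005) or draw on several markets (Nesheim, 2015; Gunsilius, 2018).

Section 2 describes the model. Section 3 states the identification results. Section 4 covers welfare and counterfactuals, and Section 5 shows what fails without each of the main conditions. Proofs are in the appendices.

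## 2 Setup

A product is a vector of $d$ attributes $z$ in an open convex set $\mathcal Z\subseteq\mathbb R^d$. Its price is $P(z)$. A consumer has observed characteristics $x$ in an open connected set $\mathcal X\subseteq\mathbb R^m$, $m\ge1$, and unobserved tastes $\varepsilon\in\mathbb R^d$. She chooses

$$Z(x,\varepsilon)=\arg\max_{z\in\mathcal Z}\ u(x,z,P(z))+z'\varepsilon. \tag{1}$$

We place no restriction on the supply side that generates $P$. Define the net cost of $z$ and its derivatives by

$$c(x,z)=-u(x,z,P(z)),\qquad T=\nabla_z c,\qquad H=D_zT.$$

Throughout, smooth means $C^\infty$.

**Assumption 1 (Regularity and Independence).**

1. The functions $u$ and $P$ are smooth.
2. The matrix $H$ is positive definite, and for each $x$ the map $T(x,\cdot)$ sends $\mathcal Z$ onto $\mathbb R^d$.
3. Tastes are independent of characteristics and have a smooth positive density $f$. We write $\ell=\log f$.

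The second part says that every consumer has an interior optimum at which the second-order condition is strict.

**Assumption 2 (Finite Rank).** For some finite $K$ and some smooth functions $h_k$ and $g_k$,

$$u(x,z,p)=\sum_{k=1}^K h_k(x,p)\,g_k(z).$$

The analyst knows neither these functions nor any bound on $K$.

**Example 1 (Additive Model).** Let $u=u_0(z)+z'\eta(x)-p$, with $u_0$ and $\eta$ unknown. The first-order condition is $\nabla P(z)-\nabla u_0(z)=\eta(x)+\varepsilon$. For $d=1$ this is the model of Ekeland, Heckman and Nesheim (2004).

**Example 2 (Interactions and Income Effects).** The quasilinear utility $u=\sum_k h_k(x)g_k(z)-p$ lets characteristics change the curvature of utility as well as its slope. If $x$ is income, then $u=u_0(z)+g(z)v(x-p)$ allows an unknown nonlinear utility of money that interacts with the attributes.

### 2.1 Data and Observational Equivalence

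The analyst observes $P$ and the conditional density $\rho(z\mid x)$ of chosen attributes for $x\in\mathcal X$. Each consumer is seen once. A *structure* is a pair $(u,f)$ that satisfies Assumptions 1 and 2 at the observed $P$. Two structures are *equivalent* if they generate the same $\rho$. Equivalent structures have the same aggregate demand at $P$, so market clearing cannot distinguish them. Tildes denote the objects of a competing structure.

### 2.2 Technical Tools

Let $V(x,\varepsilon)$ be the maximized value in (1). Our first tool is the envelope theorem.

**Lemma 1.** *The map $Z(x,\cdot)$ is the inverse of $T(x,\cdot)$, and $Z$ is smooth. Moreover $Z=\nabla_\varepsilon V$, and the substitution matrix*

$$S(x,\varepsilon):=D_\varepsilon Z(x,\varepsilon)=H(x,Z(x,\varepsilon))^{-1}$$

*is symmetric and positive definite. Finally, $D_xZ(x,\varepsilon)=R(x,Z(x,\varepsilon))$, where $R=-H^{-1}D_xT$.*

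We call $R(x,z)$ the *individual response*. It describes how the consumer who buys $z$ would react to a change in her characteristics. By a change of variables,

$$\rho(z\mid x)=f(T(x,z))\,|\det H(x,z)|. \tag{2}$$

Our second tool links $R$ to the data. Divergences are taken in $z$.

**Lemma 2.** *For every $v\in\mathbb R^m$,*

$$v'\nabla_x\rho+\operatorname{div}(\rho Rv)=0. \tag{3}$$

*Hence, for two equivalent structures, $\Delta=(R-\tilde R)v$ satisfies*

$$\operatorname{div}\Delta+\Delta'\nabla_z\log\rho=0. \tag{4}$$

Equation (4) is one equation in $d$ unknown functions. For $d\ge2$ it has many solutions, which correspond to the reshufflings described in the introduction.

## 3 Main Result

We first explain the argument with two attributes and one characteristic.

Fix $N$ products with the same price, and view (4) at each of them as an identity in $x$. Apart from $f$, Assumption 2 leaves two kinds of unknowns in these identities. There are finitely many constants for each product. There are also $L$ functions of $x$, and these are *common to all $N$ products*. Take $N=L+1$ and differentiate repeatedly at one value of $x$. Each differentiation adds $L+1$ equations and only $L$ unknowns. If $\Delta\neq0$, the system is eventually overdetermined and fails for a generic $f$. So $R$ is identified.

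Integrating $R$ gives the map from a consumer's choice at $x_0$ to her choice at $x$. Its Jacobian is

$$M(x)=S(x,\varepsilon)\,S(x_0,\varepsilon)^{-1}.$$

Both factors are unknown, but $M(x)S(x_0,\varepsilon)$ must be symmetric. Writing $s_{ij}$ for the entries of $S(x_0,\varepsilon)$, we obtain

$$M_{21}(x)\,s_{11}+\big(M_{22}(x)-M_{11}(x)\big)s_{12}-M_{12}(x)\,s_{22}=0.$$

The unknown $S(x,\varepsilon)$ has dropped out. Two values of $x$ that give independent equations determine the ratios $s_{11}:s_{12}:s_{22}$. This leaves one scale factor for each consumer, and equality of mixed partial derivatives forces that factor to be the same for everyone.

We now state the conditions for general $d$ and $m$.

**Assumption 3 (Relevance).** $D_xT\ne0$ on a dense subset of $\mathcal X\times\mathcal Z$.

Thus some characteristic shifts the marginal utility of some attribute. The matrix $D_xT$ may have rank one.

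**Assumption 4 (Linked Attributes).** For a dense set of $\varepsilon$, there is no decomposition $\mathbb R^d=E_1\oplus E_2$ into nonzero subspaces such that

$$e_1'S(x,\varepsilon)e_2=0\quad\text{for all }e_1\in E_1,\ e_2\in E_2,\ x\in\mathcal X.$$

Such a decomposition would give two groups of composite attributes such that, at every $x$, the consumer's taste for one group has no marginal effect on her demand for the other. Assumption 4 plays the role of the nonzero cross derivatives in Allen and Rehbeck (2020).

Appendix B shows that the condition is mild. Under quasilinearity it holds for a given consumer for almost all third and fourth derivatives of $P$. If $c$ is analytic in $z$, it need only be checked for one consumer.

It remains to define genericity. Let $\mathcal S$ be the Schwartz space of smooth, rapidly decreasing functions on $\mathbb R^d$. Call a set $\mathcal F$ of smooth positive densities *generic* if, for every smooth positive density $f_0$, the set

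$$\Big\{w\in\mathcal S:\ f_0e^{w}\big/\textstyle\int f_0e^{w}\notin\mathcal F\Big\}$$

is both meager and shy. Shyness is the infinite-dimensional analogue of Lebesgue measure zero (Hunt, Sauer and Yorke, 1992).

Appendix A.2 defines a set $\mathcal F_d$ of densities through conditions on the derivatives of $\log f$. This set depends only on $d$. In particular, it does not depend on $u$ or on the equilibrium price function.

**Proposition 1.** *The set $\mathcal F_d$ is generic.*

**Theorem 1.** *Let $d\ge2$. Let $(u,f)$ be a structure that satisfies Assumption 3 and has $f\in\mathcal F_d$. Let $(\tilde u,\tilde f)$ be any equivalent structure.*

*(i) There is a diffeomorphism $\varphi$ of $\mathbb R^d$ that carries $f$ to $\tilde f$ and satisfies $Z(x,\varepsilon)=\tilde Z(x,\varphi(\varepsilon))$ for all $x$ and $\varepsilon$.*

*(ii) If $(u,f)$ also satisfies Assumption 4, there are $\lambda>0$, $b\in\mathbb R^d$ and a smooth function $\kappa$ such that*

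$$\varphi(\varepsilon)=\lambda\varepsilon+b,\qquad \tilde c(x,z)=\lambda c(x,z)+b'z+\kappa(x). \tag{5}$$

*Conversely, every such $(\lambda,b,\kappa)$ arises from an equivalent structure.*

The joint distribution of tastes is therefore identified up to location and a common scale. This determines its copula, the shapes of its marginals, and their relative dispersions. Utility along the observed price schedule is identified up to the same normalizations. The competing structure may have any finite rank, and it need not satisfy Assumptions 3 and 4 or have a density in $\mathcal F_d$.

### 3.1 Explicit Conditions on the Taste Distribution

Membership in $\mathcal F_d$ is hard to verify for a particular density. In two subclasses it can be replaced by explicit conditions. In each proposition, both the true and the competing structure belong to the subclass.

**Proposition 2.** *Let $d\ge2$ and $m=1$. Consider structures in which $c$ is a polynomial in $x$, of unknown degree, with coefficients that are smooth functions of $z$.*

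*(i) Suppose that, for a dense set of $z$, the $d+1$ functions of $x$*

$$1,\quad \partial_{z_1}\log\rho(z\mid x),\quad\dots,\quad\partial_{z_d}\log\rho(z\mid x)$$

*satisfy no nontrivial linear relation on $\mathcal X$ with polynomial coefficients. Then Theorem 1 holds without the requirement $f\in\mathcal F_d$.*

*(ii) This condition holds under Assumption 3 if $f$ is a finite mixture of normals $N(\mu_j,\sigma_j^2I)$ with positive weights, the $\sigma_j$ are distinct, and the points $\mu_j/\sigma_j^2$ do not lie in one affine hyperplane.*

The condition in (i) involves only observables. The next result covers normal tastes and gives a necessary and sufficient condition, at the cost of using $d$ characteristics.

**Proposition 3.** *Let $m=d\ge2$. Consider additive structures, for which $c(x,z)=\psi(z)-z'\eta(x)$. Suppose that in the true structure $D\eta$ is invertible, $\int|\nabla\ell|^2f<\infty$, and $D^2\ell$ is nonsingular on a dense set. Then every equivalent structure satisfies (5) if and only if there are no linear coordinates in which $D^2\psi(z)$ is block diagonal, with the same two blocks, at every $z$.*

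## 4 Welfare Analysis and Counterfactuals

In this section all structures are quasilinear, so $u=U(x,z)-p$ and $c=P-U$.

### 4.1 Identification of $U$

Under Theorem 1(ii), the identified set consists exactly of

$$\tilde U=\lambda U+(1-\lambda)P-b'z-\kappa(x),\qquad \tilde\varepsilon=\lambda\varepsilon+b. \tag{6}$$

The terms $b$ and $\kappa$ do not affect preferences. The scalar $\lambda$ does, and the same scalar is left free in the one-attribute analysis of Ekeland, Heckman and Nesheim (2004). One more piece of information determines it.

**Corollary 1.** *Under the conditions of Theorem 1(ii), either of the following implies $\lambda=1$.*

*(i) The value of $\partial^2U/\partial z_1^2$ is known at one point.*

*(ii) For one value of $x$, the distribution of choices is also observed in a second market. That market has the same $(U,f)$ and a price function $P_2$ with $P_2-P$ nonconstant, and Assumption 1 is maintained there.*

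For example, (i) holds if one attribute is known to enter utility linearly.

### 4.2 Welfare and Counterfactuals

A consumer observed at $(x,z)$ has tastes $T(x,z)$. Her willingness to pay to replace $z$ by $z^*$ is

$$P(z^*)-P(z)-\big[c(x,z^*)-c(x,z)-(z^*-z)'T(x,z)\big].$$

The bracket is the amount by which the hedonic price difference overstates her valuation. By (5) it is identified up to the single factor $\lambda$, for all consumers and for changes of any size. Under Corollary 1, willingness to pay is point identified. So is the distribution of demand under any new price schedule at which optimal choices exist and are unique.

The choice she would make at other characteristics $x^*$ is $Z(x^*,T(x,z))$. This is identified by Theorem 1(i) alone, with no need for Assumption 4 or quasilinearity.

## 5 Discussion

**Remark 1 (Exceptional Densities Exist).** Let $c=\tfrac12z'H(x)z$ for scalar $x$ near zero, where

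$$H(x)=I+x\Lambda+x^2\mathbf 1\mathbf 1'$$

and $\Lambda$ is diagonal with distinct entries. Assumptions 1–4 hold for any smooth positive $f$ (see Appendix B for Assumption 4). Take $\varepsilon\sim N(0,I)$, so that $Z\sim N(0,H^{-2})$. For any positive definite $\Sigma$, set

$$\tilde H=H\,(H^{-1}\Sigma H^{-1})^{1/2}H.$$

Then $\tilde HH^{-2}\tilde H=\Sigma$. So $\tilde c=\tfrac12z'\tilde H(x)z$ with $\tilde\varepsilon\sim N(0,\Sigma)$ is an equivalent structure of finite rank. Theorem 1 therefore cannot hold for all densities.

**Remark 2 (Unrestricted Utility).** For each $x$, the gradient of some convex function carries $\rho(\cdot\mid x)$ to any prescribed absolutely continuous taste distribution (McCann, 1995). Without a restriction on utility, then, the data say nothing about $f$. Chernozhukov et al. (2021) resolve this by fixing $f$. Theorem 1 resolves it by Assumption 2.

**Remark 3 (Unlinked Attributes).** If $c=c_1(x,z^1)+c_2(x,z^2)$ for two groups of attributes, each term and its tastes can be rescaled separately. Thus Assumption 4 cannot be dropped, whatever the density.

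**Remark 4 (One Attribute).** Let $d=1$ and let utility be quasilinear. Replacing $T$ by $T+T^3$ and $\varepsilon$ by $\varepsilon+\varepsilon^3$ preserves Assumptions 1 and 2 and all choices. So part (ii) of Theorem 1 fails for every $f$. With several linked attributes, symmetry rules out such transformations.

**Remark 5 (Simultaneous Equations).** The proof of Theorem 1(i) does not use the fact that $T$ is a gradient. It applies to any smooth system $\sum_kh_k(x)g_k(z)=\varepsilon$, with vector-valued $g_k$, that satisfies Assumption 3 and is a diffeomorphism of $\mathcal Z$ onto $\mathbb R^d$ for each $x$. In such systems one exogenous variable generically identifies individual counterfactual outcomes, for any number $d\ge2$ of equations.

**Remark 6 (Producers).** The results apply equally to firms that maximize $P(z)-C(y,z)+z'\zeta$, with observed characteristics $y$ and unobserved productivities $\zeta$. Set $c=C-P$.

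**Remark 7 (Scope).** Tastes enter (1) linearly and have the same dimension as the attributes. Chernozhukov et al. (2021) also allow known nonlinear interactions between tastes and attributes, which we do not cover. The proof of Theorem 1 uses derivatives of high order, and we make no claim about rates of estimation.

## References

Allen, R. and J. Rehbeck (2020). Identification of random coefficient latent utility models. arXiv:2003.00276.

Bajari, P. and C. L. Benkard (2005). Demand estimation with heterogeneous consumers and unobserved product characteristics: A hedonic approach. *Journal of Political Economy* 113.

Benkard, C. L. and S. Berry (2006). On the nonparametric identification of nonlinear simultaneous equations models: Comment on Brown (1983) and Roehrig (1988). *Econometrica* 74.

Berry, S. and P. Haile (2018). Identification of nonparametric simultaneous equations models with a residual index structure. *Econometrica* 86.

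Brown, J. and H. Rosen (1982). On the estimation of structural hedonic price models. *Econometrica* 50.

Chernozhukov, V., A. Galichon, M. Henry and B. Pass (2021). Identification of hedonic equilibrium and nonseparable simultaneous equations. *Journal of Political Economy* 129.

Ekeland, I., J. Heckman and L. Nesheim (2004). Identification and estimation of hedonic models. *Journal of Political Economy* 112.

Golubitsky, M. and V. Guillemin (1973). *Stable Mappings and Their Singularities*. Springer.

Gunsilius, F. (2018). Point-identification in multivariate nonseparable triangular models. arXiv:1806.09680.

Heckman, J., R. Matzkin and L. Nesheim (2010). Nonparametric identification and estimation of nonadditive hedonic models. *Econometrica* 78.

Hunt, B., T. Sauer and J. Yorke (1992). Prevalence: A translation-invariant "almost every" on infinite-dimensional spaces. *Bulletin of the American Mathematical Society* 27.

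Kono, H. (2025). Untestability of average Slutsky symmetry. arXiv:2501.18923.

Matzkin, R. (2008). Identification in nonparametric simultaneous equations models. *Econometrica* 76.

McCann, R. (1995). Existence and uniqueness of monotone measure-preserving maps. *Duke Mathematical Journal* 80.

Nesheim, L. (2015). Identification of multidimensional hedonic models. Working paper.

Rosen, S. (1974). Hedonic prices and implicit markets: Product differentiation in pure competition. *Journal of Political Economy* 82.

Sontag, E. (2002). For differential equations with $r$ parameters, $2r+1$ experiments are enough for identification. *Journal of Nonlinear Science* 12.

## Appendix A Proofs of Main Results

### A.1 Preliminary Lemmas

*Proof of Lemma 1.* The objective $z'\varepsilon-c(x,z)$ is strictly concave on the convex set $\mathcal Z$. By Assumption 1, the first-order condition $T(x,z)=\varepsilon$ has a solution, which is then the unique maximizer. It is smooth in $(x,\varepsilon)$ by the implicit function theorem. Differentiating $T(x,Z(x,\varepsilon))=\varepsilon$ gives the formulas for $S$ and $D_xZ$. Differentiating $V=Z'\varepsilon-c(x,Z)$ gives $\nabla_\varepsilon V=Z$. ∎

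*Proof of Lemma 2.* Let $\chi$ be smooth with compact support in $\mathcal Z$. Then

$$\int\chi(z)\rho(z\mid x)\,dz=\int\chi(Z(x,\varepsilon))f(\varepsilon)\,d\varepsilon.$$

For $x$ in a compact neighborhood, both integrands vanish outside fixed compact sets, so we may differentiate in the direction $v$. By Lemma 1,

$$\int\chi\,v'\nabla_x\rho\,dz=\int\nabla\chi'Rv\,\rho\,dz.$$

Integration by parts gives (3). Subtracting (3) for two equivalent structures and dividing by $\rho>0$ gives (4). ∎

**Lemma A.1.** *If two equivalent structures have $R=\tilde R$, then the conclusion of Theorem 1(i) holds. Moreover $\tilde T=\varphi\circ T$, and $S(x,\varepsilon)D\varphi(\varepsilon)$ is symmetric and positive definite for all $(x,\varepsilon)$.*

*Proof.* The derivative of $\tilde T(x,Z(x,\varepsilon))$ in $x$ is

$$D_x\tilde T+\tilde HR=\tilde H(R-\tilde R)=0.$$

Since $\mathcal X$ is connected, $\varphi(\varepsilon):=\tilde T(x,Z(x,\varepsilon))$ does not depend on $x$. It is a composition of diffeomorphisms. The first carries $f$ to $\rho(\cdot\mid x)$, and the second carries $\rho(\cdot\mid x)$ to $\tilde f$. By construction, $\tilde T=\varphi\circ T$ and $Z(x,\varepsilon)=\tilde Z(x,\varphi(\varepsilon))$.

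Differentiating the last identity gives $S=\tilde S\,D\varphi$, with $\tilde S$ evaluated at $(x,\varphi(\varepsilon))$. Both $S$ and $\tilde S$ are symmetric, so also $S=D\varphi'\tilde S$. Hence $S\,D\varphi=D\varphi'\tilde S\,D\varphi$, which is symmetric and positive definite. ∎

**Lemma A.2.** *Let $\{S_i\}$ be a nonempty family of symmetric positive definite matrices. The following are equivalent.*

*(a) Some matrix $A$ that is not a multiple of $I$ makes every $S_iA$ symmetric.*

*(b) There is a decomposition $\mathbb R^d=E_1\oplus E_2$ into nonzero subspaces that are orthogonal under every $S_i$.*

*Proof.* The matrix $S_iA$ is symmetric exactly when $A$ is self-adjoint for the inner product defined by $S_i$. Under (a), $A$ is therefore diagonalizable over $\mathbb R$ and has at least two eigenspaces. These are orthogonal under every $S_i$. Let $E_1$ be one eigenspace and $E_2$ the sum of the others. Under (b), let $A$ be the projection onto $E_1$ along $E_2$. ∎

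### A.2 The Set $\mathcal F_d$ and Proof of Proposition 1

We first rewrite (4) along a line $x=x_0+sv$. Dots denote derivatives in $s$. Let $J(s,z)\in\mathbb R^q$ list the components of $T$ and $\tilde T$ together with their first and second derivatives in $z$. The number $q$ depends only on $d$. Put

$$\Delta=\tilde H^{-1}\dot{\tilde T}-H^{-1}\dot T,\qquad \alpha=H\Delta,\qquad \beta=\operatorname{div}\Delta+\Delta'\nabla_z\log|\det H|.$$

We have $\partial_i(H^{-1})=-H^{-1}(\partial_iH)H^{-1}$ and $\partial_i\log|\det H|=\operatorname{tr}(H^{-1}\partial_iH)$. So $\alpha$ and $\beta$ are fixed rational functions of $(J,\dot J)\in\mathbb R^{2q}$, and they are smooth wherever the blocks $H$ and $\tilde H$ of $J$ are invertible. By (2), equation (4) reads

$$\alpha(J,\dot J)'\,\nabla\ell(T)+\beta(J,\dot J)=0. \tag{7}$$

For each integer $L\ge1$, set $N=L+1$ and $n=NqL+L$. Consider parameters

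$$\theta=(C_1,\dots,C_N,\mathbf h),$$

where each $C_a$ is a $q\times L$ matrix and $\mathbf h$ is an $\mathbb R^L$-valued polynomial in $s$ of degree at most $n+1$. Write $J_a(s)=C_a\mathbf h(s)$. Let $T_a(s)$, $H_a(s)$ and $\tilde H_a(s)$ be the corresponding blocks of $J_a(s)$. Let $\alpha_a(s)$ and $\beta_a(s)$ be the values of $\alpha$ and $\beta$ at $(J_a(s),\dot J_a(s))$.

Let $\Theta_L$ be the open set of parameters such that:

- $H_a(0)$ and $\tilde H_a(0)$ are invertible for every $a$;
- $\alpha_a(0)\neq0$ and $\dot T_a(0)\ne0$ for every $a$;
- the points $T_1(0),\dots,T_N(0)$ are distinct.

For $\theta\in\Theta_L$, define $G_L(\ell,\theta)\in\mathbb R^{N(n+1)}$ by

$$G_L(\ell,\theta)_{a,i}=\frac{d^i}{ds^i}\Big[\alpha_a(s)'\nabla\ell(T_a(s))+\beta_a(s)\Big]_{s=0},\qquad 1\le a\le N,\quad 0\le i\le n.$$

Our choice of $n$ gives

$$\dim\Theta_L=NqL+L(n+2)=N(n+1)-1. \tag{8}$$

**Definition.** $\mathcal F_d$ is the set of smooth positive densities $f$ such that $G_L(\log f,\theta)\neq0$ for every $L$ and every $\theta\in\Theta_L$.

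Let $\mathcal P_L\subset\mathcal S$ be the finite-dimensional space of functions $\pi(\varepsilon)e^{-|\varepsilon|^2}$, where $\pi$ is a polynomial of degree less than $N(n+2)$.

**Lemma A.3.** *For every smooth $\ell$ and every $\theta\in\Theta_L$, the affine map $w\mapsto G_L(\ell+w,\theta)$ from $\mathcal P_L$ to $\mathbb R^{N(n+1)}$ is onto.*

*Proof.* Write $t_a=T_a(0)$. We first show that the derivatives of $w\in\mathcal P_L$ up to order $n+1$ can be prescribed freely at $t_1,\dots,t_N$.

Fix $a$. For each $a'\ne a$, take an affine function that vanishes at $t_{a'}$ but not at $t_a$. Let $\pi_a$ be the product of the $(n+2)$-th powers of these functions. Consider $\pi_a\,r\,e^{-|\varepsilon|^2}$, where $r$ is a polynomial of degree at most $n+1$. This function lies in $\mathcal P_L$, and its derivatives up to order $n+1$ vanish at every $t_{a'}$ with $a'\neq a$. Since $\pi_a(t_a)\ne0$, the choice of $r$ gives it arbitrary derivatives up to order $n+1$ at $t_a$. Summing over $a$ proves the claim.

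By the chain rule, the $(a,i)$ component of $G_L(\ell+w,\theta)-G_L(\ell,\theta)$ equals

$$D^{i+1}w(t_a)\big[\alpha_a(0),\dot T_a(0),\dots,\dot T_a(0)\big]$$

plus terms that involve only derivatives of $w$ at $t_a$ of order at most $i$. The displayed term is a nonzero linear function of the symmetric tensor $D^{i+1}w(t_a)$. To see this, evaluate it at $\xi^{\otimes(i+1)}$, where $\xi$ is a linear form that vanishes on neither $\alpha_a(0)$ nor $\dot T_a(0)$.

We can therefore reach any target by choosing the derivatives of orders $1,2,\dots,n+1$ in turn at each $t_a$. ∎

**Lemma A.4.** *For every smooth $\ell$, the set of $w\in\mathcal P_L$ such that $G_L(\ell+w,\theta)=0$ for some $\theta\in\Theta_L$ has Lebesgue measure zero.*

*Proof.* The map $(w,\theta)\mapsto G_L(\ell+w,\theta)$ is smooth, and it is a submersion by Lemma A.3. By (8), its zero set is empty or a smooth manifold of dimension $\dim\mathcal P_L-1$. The projection of such a manifold to $\mathcal P_L$ has measure zero. ∎

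*Proof of Proposition 1.* Fix $f_0$. Normalizing constants do not affect $G_L$, so the exceptional set is $\bigcup_L\mathcal B_L$, where

$$\mathcal B_L=\{w\in\mathcal S:\ G_L(\log f_0+w,\theta)=0\text{ for some }\theta\in\Theta_L\}.$$

The set $\Theta_L$ is a countable union of compact sets, and $G_L$ is jointly continuous in $(w,\theta)$. So $\mathcal B_L$ is a countable union of closed sets. By Lemma A.4, $\mathcal B_L$ meets every translate of $\mathcal P_L$ in a null set. Each of the closed sets therefore has empty interior, and $\bigcup_L\mathcal B_L$ is meager.

A Borel set that meets every translate of a fixed finite-dimensional subspace in a null set is shy, and a countable union of shy sets is shy (Hunt, Sauer and Yorke, 1992). So $\bigcup_L\mathcal B_L$ is shy. ∎

### A.3 Proof of Theorem 1

*Part (i).* By Lemma A.1, it suffices to show that $R=\tilde R$. Suppose not. By continuity and Assumption 3, there is a point $(x_0,z_0)$ at which both $R-\tilde R$ and $D_xT$ are nonzero. Their kernels are proper subspaces of $\mathbb R^m$, so some $v$ lies in neither. There is then an open ball $B\subseteq\mathcal Z$ around $z_0$ such that

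$$(R-\tilde R)(x_0,z)\,v\ne0\quad\text{and}\quad D_xT(x_0,z)\,v\neq0\qquad\text{for all }z\in B. \tag{9}$$

Some level set $\{z\in B:P(z)=p_0\}$ is infinite. This is clear if $P$ is constant on $B$. Otherwise take $p_0$ strictly between two values of $P$ on $B$. That level set disconnects $B$, which no finite set can do when $d\geq 2$.

Let $K$ and $\tilde K$ be the ranks of the two structures, and put $L=4(K+\tilde K)$. Let $\mathbf h^*(s)\in\mathbb R^L$ list the functions

$$\partial_p^jh_k(x_0+sv,p_0)\quad\text{and}\quad\partial_p^j\tilde h_k(x_0+sv,p_0),\qquad 0\le j\le3.$$

Choose distinct points $z_1,\dots,z_N$ in the level set, where $N=L+1$. Each entry of $J(s,z_a)$ is a $z$-derivative of $c$ or $\tilde c$ of order at most three. By Assumption 2 and the chain rule, it is a linear combination of the entries of $\mathbf h^*(s)$ with coefficients that do not depend on $s$. Thus

$$J(s,z_a)=C_a\mathbf h^*(s)$$

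for constant matrices $C_a$.

Let $\mathbf h$ be the Taylor polynomial of $\mathbf h^*$ of degree $n+1$ at zero, and let $\theta=(C_1,\dots,C_N,\mathbf h)$. We check that $\theta\in\Theta_L$. The matrices $H_a(0)$ and $\tilde H_a(0)$ are invertible by Assumption 1. The vectors $\alpha_a(0)$ and $\dot T_a(0)$ are nonzero by (9). The points $T(x_0,z_a)$ are distinct because $T(x_0,\cdot)$ is injective.

Equation (7) holds at each $z_a$ for all $s$ near zero. Its first $n$ derivatives at zero depend on $\mathbf h^*$ only through derivatives of order at most $n+1$. Hence $G_L(\ell,\theta)=0$, which contradicts $f\in\mathcal F_d$.

*Part (ii).* By Lemma A.1, $S(x,\varepsilon)D\varphi(\varepsilon)$ is symmetric for every $x$. By Assumption 4 and Lemma A.2, $D\varphi(\varepsilon)$ is a multiple of $I$ on a dense set, and hence everywhere by continuity.

The off-diagonal derivatives vanish, so each $\varphi_i$ depends only on $\varepsilon_i$. The diagonal derivatives agree, so $\partial_i\varphi_i(\varepsilon_i)=\partial_j\varphi_j(\varepsilon_j)$ for all $\varepsilon$ and all $i\ne j$. Since $d\ge2$, they all equal one constant $\lambda$. This constant is positive because $S\,D\varphi$ is positive definite. Thus $\varphi(\varepsilon)=\lambda\varepsilon+b$ and $\tilde T=\lambda T+b$. Integrating over the convex set $\mathcal Z$ gives (5).

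For the converse, take $\tilde u=\lambda u-b'z-\kappa(x)$ and $\tilde\varepsilon=\lambda\varepsilon+b$. This is a structure, and it transforms each consumer's objective by an increasing affine map. All choices are unchanged. ∎

### A.4 Proof of Proposition 2

*Part (i).* For fixed $z$, both $\Delta=R-\tilde R$ and $\operatorname{div}\Delta$ are rational functions of $x$. After clearing denominators, (4) is a linear relation with polynomial coefficients among the listed functions. So $\Delta(\cdot,z)=0$ for a dense set of $z$, and $R=\tilde R$ by continuity. Lemma A.1 and the proof of Theorem 1(ii) now apply.

*Part (ii).* Write $f=\sum_jf_j$ for the weighted components, and let

$$s_j(\varepsilon)=\nabla\log f_j(\varepsilon)=(\mu_j-\varepsilon)/\sigma_j^2.$$

The differences $s_j-s_1$ span $\mathbb R^d$ at $\varepsilon=0$. Their minors are polynomials, so they span $\mathbb R^d$ on an open dense set $\Omega$.

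Fix $x_0$. The set of $z$ with $T(x_0,z)\in\Omega$ is open and dense. By Assumption 3, so is the set of $z$ for which the polynomial curve $t(x)=T(x,z)$ is nonconstant. Take $z$ in both sets.

By (2), $\nabla_z\log\rho=H\nabla\ell(t)+\nabla_z\log\det H$. Here $H$ is an invertible polynomial matrix in $x$, and the last term is rational in $x$. It therefore suffices to show that polynomials $a(x)\in\mathbb R^d$ and $a_0(x)\in\mathbb R$ satisfying $a'\nabla\ell(t)+a_0=0$ on $\mathcal X$ must vanish. Multiplying by $f(t)$ gives

$$\sum_jf_j(t(x))\,\big[a(x)'s_j(t(x))+a_0(x)\big]=0.$$

The left side is analytic, so the identity holds for all real $x$.

As $x\to\infty$, $|t(x)|$ grows at least linearly. If $\sigma_j<\sigma_k$, then $f_j(t(x))/f_k(t(x))$ tends to zero faster than any power of $1/x$. Divide the identity by the component with the largest variance. Its bracket is a polynomial that tends to zero, so it vanishes identically. Repeating this step shows that every bracket vanishes.

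Hence $a(x)'(s_j-s_1)(t(x))=0$ for all $j$. For $x$ near $x_0$ we have $t(x)\in\Omega$, so $a(x)=0$. It follows that $a\equiv0$ and $a_0\equiv0$. ∎

### A.5 Proof of Proposition 3

We first show that $\tilde\eta$ is locally an affine function of $\eta$. The next step follows the approach of Berry and Haile (2018) for a known index. Symmetry then completes the proof.

Near any $x$, use $y=\eta(x)$ as coordinates on a ball, and regard $\tilde\eta$ as a function of $y$. In additive structures $H$ and $\tilde H$ do not depend on $y$, so (2) gives

$$-\nabla_y\log\rho=\nabla\ell(T)=D\tilde\eta'\,\nabla\tilde\ell(\tilde T). \tag{10}$$

The values of $\nabla\ell$ span $\mathbb R^d$. Otherwise $f$ would be constant along some direction and could not be integrable. So $D\tilde\eta$ is invertible, and $\mathcal I=\int\nabla\ell\,\nabla\ell'f$ is positive definite. By (10), the corresponding matrix $\tilde{\mathcal I}$ for $\tilde f$ is finite and positive definite, and

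$$D\tilde\eta'\,\tilde{\mathcal I}\,D\tilde\eta=\mathcal I.$$

Let $\Gamma_{ijk}=(\partial_i\partial_j\tilde\eta)'\tilde{\mathcal I}\,\partial_k\tilde\eta$. This array is symmetric in $(i,j)$. Differentiating the last display shows that it is antisymmetric in $(j,k)$. An array with both properties is zero. So $D\tilde\eta$ equals a constant matrix $A$ on the ball.

In these coordinates $R=H^{-1}$ and $\tilde R=\tilde H^{-1}A$, and neither depends on $y$. Differentiating (4) in $y$ gives $D^2\ell(T)H\Delta=0$. Since $D^2\ell$ is nonsingular on a dense set, $\Delta=0$ by continuity. Hence $R=\tilde R$ and $\tilde H=AH$ on $\mathcal Z$. In particular, $A$ does not depend on the ball chosen.

Lemma A.1 now gives a map $\varphi$ with $D\varphi=A$, and it shows that $H(z)^{-1}A$ is symmetric and positive definite for all $z$. If $A$ is a multiple of $I$, then (5) follows. Otherwise, Lemma A.2 gives a decomposition that is orthogonal under every $H(z)^{-1}$. Let the rows of a matrix $Q$ be a basis adapted to this decomposition. Then $QH^{-1}Q'$ is block diagonal. So is its inverse, which is the Hessian of $\psi$ in the coordinates $Qz$.

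Conversely, suppose $D^2\psi$ is block diagonal in some linear coordinates, with tastes expressed in the dual coordinates. Let $A=\operatorname{diag}(I,2I)$. Then $A\nabla\psi$ has a symmetric positive definite Jacobian, so it is the gradient of some $\tilde\psi$ on the convex set $\mathcal Z$. The additive structure $(\tilde\psi,A\eta,A\varepsilon)$ generates the same choices and violates (5). ∎

### A.6 Proof of Corollary 1

*Part (i).* By (6), $\partial_{z_1}^2\tilde U-\partial_{z_1}^2U=(1-\lambda)H_{11}$. Since $H_{11}>0$, equality of the two derivatives at one point forces $\lambda=1$.

*Part (ii).* We use the following result of McCann (1995). If the gradients of two convex functions carry the same absolutely continuous probability measure on $\mathbb R^d$ to the same measure, then they agree almost everywhere under the first measure.

Let $\delta=P_2-P$. In the second market, the two structures have inverse demands $T_2=T+\nabla\delta$ and $\tilde T_2=\lambda T+b+\nabla\delta$. At the given $x$, both $\lambda T_2+b$ and $\tilde T_2$ are gradients of convex functions. Both carry the observed distribution of choices to the law of $\lambda\varepsilon+b$. That distribution has a positive density on $\mathcal Z$, so the two maps agree everywhere by continuity. Hence $(\lambda-1)\nabla\delta=0$, and $\lambda=1$ because $\delta$ is nonconstant. ∎

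## Appendix B Supplemental Results on Linked Attributes

Say that attributes are *linked at* $\varepsilon$ if no decomposition as in Assumption 4 exists at that $\varepsilon$.

**Proposition B.1.**

*(i) Let $c=P-U$, and let $D_xT(x_0,z_0)\ne0$. Hold fixed $U$ and the first two derivatives of $P$ at $z_0$. Then attributes are linked at $\varepsilon_0=T(x_0,z_0)$ unless $(D^3P(z_0),D^4P(z_0))$ lies in a set of Lebesgue measure zero.*

*(ii) If $c(x,\cdot)$ is real analytic for each $x$ and attributes are linked at one $\varepsilon_0$, then Assumption 4 holds.*

*Proof.* (i) Choose $v$ such that $r=R(x_0,z_0)v\ne0$. Let $H(s)$ be the Hessian along the path of consumer $\varepsilon_0$, that is,

$$H(s)=H\big(x_0+sv,\ Z(x_0+sv,\varepsilon_0)\big).$$

After a linear change of coordinates, $H(0)=I$. Suppose attributes are not linked at $\varepsilon_0$. Then the decomposition is orthogonal, and both subspaces are invariant under every $H(s)^{-1}$. They are therefore invariant under $H(s)$, $\dot H(0)$ and $\ddot H(0)$.

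This is impossible if $\dot H(0)$ has distinct eigenvalues and $\ddot H(0)$ has no zero entry in an eigenbasis of $\dot H(0)$. That criterion also verifies Assumption 4 in Remark 1.

The matrix $\dot H(0)$ equals $D^3P(z_0)[r,\cdot,\cdot]$ plus terms that are held fixed. The matrix $\ddot H(0)$ equals $D^4P(z_0)[r,r,\cdot,\cdot]$ plus terms that do not involve $D^4P(z_0)$. Since $r\neq0$, both contractions map onto the space of symmetric matrices. So $\dot H(0)$ has distinct eigenvalues for almost every $D^3P(z_0)$. Given such a value, the condition on $\ddot H(0)$ holds for almost every $D^4P(z_0)$. Fubini's theorem gives the result.

(ii) Consider the linear equations in $A$ which state that $S(x,\varepsilon)A$ is symmetric for all $x$. The identity matrix always solves them. By Lemma A.2, attributes are linked at $\varepsilon$ exactly when these equations have rank $d^2-1$.

At $\varepsilon_0$, some minor of order $d^2-1$, involving finitely many values of $x$, is nonzero. By the analytic inverse function theorem, this minor is an analytic function of $\varepsilon$ on $\mathbb R^d$. It is therefore nonzero on a dense set. ∎
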